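# Pełczyński's property (V) does not pass to spaces of vector-valued functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pełczyński asked in 1962 whether $C(K,X)$ has property (V) whenever $X$ does. We answer this negatively in ZFC. We construct a space $X$ with property (V) such that $C([0,1],X)$ has an infinite-dimensional complemented subspace with the Schur property. Hence the Dieudonné and reciprocal Dunford–Pettis properties do not pass to $C(K,X)$ either. A second counterexample for (V) is an Asplund space. Both examples have density continuum. Under Martin's axiom and the negation of the continuum hypothesis, we prove that no smaller density is possible.

## 1. Introduction

Banach spaces are real, $K$ is a compact Hausdorff space, and $B_X$ is the closed unit ball of $X$. An operator is

- *unconditionally converging* if it maps weakly unconditionally Cauchy series to unconditionally convergent series;
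- *weakly completely continuous* if it maps weakly Cauchy sequences to weakly convergent sequences;
- *completely continuous* if it maps weakly null sequences to norm null sequences.

A space has *property* (V), the *Dieudonné property* (D), or the *reciprocal Dunford–Pettis property* (RDP) if every operator on it of the first, second, or third kind, respectively, is weakly compact. We have (V) ⇒ (D) ⇒ (RDP).

Pełczyński [13] proved that $C(K)$ has (V). He asked whether $C(K,X)$ has (V) whenever $X$ does ([13, Remark 1, p. 645]; see also [6, p. 183]). To my knowledge, the best previous results on this question and its analogues are as follows.

- All three properties pass from $X$ to $C(K,X)$ if $K$ is scattered (Cembranos [3]).
- $C(K,X)$ has (V) if $X$ has Pełczyński's property (u) and does not contain $\ell_1$ (Cembranos, Kalton, Saab and Saab [4]).
- $C(K,X)$ has (D) if $X$ does not contain $\ell_1$ (Kalton, Saab and Saab [10]).
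- If $X$ is separable and has (V), then so do $C(K,X)$ and $L_p(\nu,X)$ for $1<p<\infty$ (Randrianantoanina [15]).

Ondřej and Spurný [12] give a 2026 account of this subject and treat tensor products with $L_1$-preduals.

Below, $\mathcal F(X)$ denotes any of the spaces $C(K,X)$ with $K$ not scattered, or $L_p(\nu,X)$ with $\nu$ an atomless probability and $1\le p\le\infty$.

**Theorem A.** *There are Banach spaces $X_1$ and $X_2$ of density $\mathfrak c$, both with property (V), such that:*

1. *Every non-weakly compact operator on $X_1$ fixes a copy of $\ell_\infty$, but every $\mathcal F(X_1)$ has an infinite-dimensional complemented subspace with the Schur property. Hence $\mathcal F(X_1)$ fails (RDP), (D) and (V).*
2. *$X_2$ is Asplund, but every $\mathcal F(X_2)$ has a non-reflexive complemented subspace not containing $c_0$. Hence $\mathcal F(X_2)$ fails (V).*

Thus separability cannot be dropped in [15], and (u) cannot be replaced by (V) in [4]. Together with [3], the theorem shows that each of the three properties passes from all $X$ to $C(K,X)$ **if and only if** $K$ is scattered.

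We also extend the positive theory. Let $\operatorname{cov}(\mathcal N)$ be the least number of Lebesgue null sets covering $[0,1]$, and let $\mathfrak p$ be the pseudo-intersection number. Both are uncountable, and both equal $\mathfrak c$ under Martin's axiom MA [1].

**Theorem B.** *Let $\kappa<\min\{\mathfrak p,\operatorname{cov}(\mathcal N)\}$ be infinite, and let $X$ have density at most $\kappa$. If $X$ has (V), then $C(K,X)$ has (V) for every $K$. If $\kappa\ge\aleph_1$, the same holds for (D) and for (RDP).*

The case $\kappa=\aleph_0$ is the main theorem of [15]. Under MA + ¬CH, Theorems A and B show that the least density of a counterexample is exactly $\mathfrak c$, for each of the three properties. Under CH our examples have density $\aleph_1$. So **for spaces of density $\aleph_1$, all three questions are independent of ZFC**. The separable cases of (D) and (RDP) hold under MA + ¬CH; I do not know whether they are provable in ZFC.

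**The idea.** Ruf [17, §3.1] showed that when an integral functional is maximized over strongly measurable functions with values in a non-separable space $X$, the correct integrand is
$$\operatorname*{ess\,sup}_{W\subset X\text{ separable}}\ \sup_{x\in W}\varphi(\sigma,x),$$
rather than the pointwise supremum over $X$. Property (V) of $X$ supplies copies of $c_0$ pointwise, but a sequence in $C(K,X)$ can use only those lying in one separable subspace.

For Theorem A we construct a space in which the essential and pointwise suprema differ at every point. For Theorem B we iterate essential suprema and intersections to show that a space of small density has no such obstruction. We use Ruf's idea, but none of his theorems is needed.

Indexing a construction by the branches of the dyadic tree follows James's tree space and Talagrand's counterexample for the Dunford–Pettis property [18]. The transfinite derivation in Section 5 has its origin in [19] and [15].

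## 2. An interpolation lemma

The following is a form of real interpolation, in the spirit of [5] and [8]. We write $\operatorname{aco}$ for the absolutely convex hull. Recall that a space is Asplund if all its separable subspaces have separable duals.

**Lemma 1.** *Let $G$ be a nonempty bounded subset of a Banach space $Y$. There is a Banach space $X=[G]$, which is a linear subspace of $Y$ containing $G$, such that:*

(a) *$\|x\|_Y\le2\|x\|_X$ for $x\in X$, and $\operatorname{span}G$ is dense in $X$.*

(b) *If $y\in r\operatorname{aco}G$, then $\|y\|_X\le\max\{2^{-n}r,\,2^n\|y\|_Y\}$ for every integer $n\ge0$.*

(c) *An operator $S$ on $X$ is weakly compact if $S(G)$ is relatively weakly compact.*

(d) *$X$ is Asplund if $\{x^*|_{G'}:x^*\in X^*\}$ is separable in $\ell_\infty(G')$ for every countable $G'\subset G$.*

*Proof.* Define $T:\ell_1(G)\to Y$ by $Ta=\sum_g a(g)g$. Let $Z_n$ be $\ell_1(G)$ with the equivalent norm
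$$\max\{2^{-n}\|a\|_1,\ 2^n\|Ta\|_Y\}.$$
Put $Z=(\sum_{n\ge0}Z_n)_{\ell_2}$. The operator $q:Z\to Y$, $q((a_n))=\sum_nTa_n$, has norm at most 2. Let $X=q(Z)$ with the quotient norm. Then (a) and (b) are immediate.

(c) By Krein's theorem the closed absolutely convex hull of $S(G)$ is weakly compact. Hence $Sq$ is weakly compact on each $Z_n$. The spaces $Z_n^{**}$ span a dense subspace of $Z^{**}=(\sum Z_n^{**})_{\ell_2}$, so $(Sq)^{**}$ takes its values in the target space of $S$. Thus $Sq$ is weakly compact. So is $S$, because $q$ is a quotient map onto $X$.

(d) Let $H\subset X$ be a separable subspace. Lift a dense sequence of $B_H$ to $2B_Z$. The lifts lie in the subspace $Z'$ of elements whose coordinates are all supported in some fixed countable $G'\subset G$. Therefore
$$\|x^*|_H\|\le2\|(q^*x^*)|_{Z'}\|\qquad(x^*\in X^*).$$
The dual of $Z'$ is an $\ell_2$-sum of renormings of $\ell_\infty(G')$, and each coordinate of $(q^*x^*)|_{Z'}$ equals $x^*|_{G'}$. So these functionals lie in an $\ell_2$-sum of separable spaces. Hence $H^*$ is separable. ∎

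## 3. The construction

Let $\Delta=\{0,1\}^{\mathbb N}$. For $\sigma,\tau\in\Delta$, let $\ell(\sigma,\tau)\in\{0,1,\dots,\infty\}$ be the length of their longest common initial segment.

**Theorem 2.** *Let $E$ be a closed subspace of a Banach space $V$. Suppose that $E$ has a Schauder basis $(e_i)$, and that the canonical embedding $E\to E^{**}$ extends to an operator $u:V\to E^{**}$. Then there are a Banach space $X$ and operators $J_\tau:V\to X$, $\tau\in\Delta$, such that:*

(i) *An operator $S$ on $X$ is weakly compact if every $SJ_\tau$ is weakly compact. In particular, $X$ has (V) if $V$ does.*

(ii) *$E$ is isomorphic to a complemented subspace of every $\mathcal F(X)$.*

(iii) *If $(e_i)$ is shrinking and $V^*$ is separable, then $X$ is Asplund.*

(iv) *If $E\ne V$ and $|V|=\mathfrak c$, then $X$ has density $\mathfrak c$.*

*Proof.* Let $P_n$ be the basis projections, with $P_0=0$. Define operators on $V$ by
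$$Q_nv=P_n^{**}uv=\sum_{i\le n}\langle uv,e_i^*\rangle e_i\quad(n<\infty),\qquad Q_\infty v=v.$$
For finite $n$ we have $Q_nV\subset E$ and $Q_n|_E=P_n$. Hence $Q_nQ_m=Q_{\min(n,m)}$ for all $n,m\le\infty$. Put $M=\sup_{n\le\infty}\|Q_n\|$, so that $1\le M<\infty$.

In the space $Y=\ell_\infty(\Delta,V)$ of bounded $V$-valued functions, define
$$(J_\tau v)(\sigma)=Q_{\ell(\sigma,\tau)}v,\qquad G=\bigcup_{\tau\in\Delta}J_\tau(B_V),\qquad X=[G].$$
By Lemma 1(b) with $n=0$, each $J_\tau:V\to X$ has norm at most $M$.

**Claim.** *Let $v_k\in B_V$ and $\tau,\xi_k\in\Delta$. Suppose the numbers $N_k=\ell(\xi_k,\tau)$ are finite and strictly increasing. Then*
$$z_k=J_{\xi_k}v_k-J_\tau Q_{N_k}v_k$$
*is weakly null in $X$.*

Indeed,
$$z_k(\sigma)=Q_{\ell(\sigma,\xi_k)}v_k-Q_{\min\{\ell(\sigma,\tau),N_k\}}v_k.$$
The two indices agree whenever $\ell(\sigma,\tau)\ne N_k$. So the $z_k$ have pairwise disjoint supports. Moreover, $\|z_k\|_Y\le2M$ and $z_k\in2M\operatorname{aco}G$.

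An average $y$ of $4^n$ of the $z_k$, with distinct indices, therefore satisfies $y\in2M\operatorname{aco}G$ and $\|y\|_Y\le2M4^{-n}$. Lemma 1(b) gives $\|y\|_X\le2M2^{-n}$. Hence no functional is bounded below by a positive constant on a subsequence of $(z_k)$. This proves the Claim.

**Proof of (i).** Suppose every $SJ_\tau$ is weakly compact, and take a sequence $J_{\xi_k}v_k$ with $v_k\in B_V$. We find a weakly convergent subsequence of its image under $S$.

This is immediate if $(\xi_k)$ has a constant subsequence. Otherwise, by compactness of $\Delta$, a subsequence satisfies the hypotheses of the Claim for some $\tau$. Then
$$SJ_{\xi_k}v_k=SJ_\tau(Q_{N_k}v_k)+Sz_k.$$
The first term has a weakly convergent subsequence, and the second is weakly null. By the Eberlein–Šmulian theorem and Lemma 1(c), $S$ is weakly compact.

If $S$ is unconditionally converging, so is every $SJ_\tau$. This gives the assertion about (V).

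**Proof of (ii).** On $\Delta\setminus\{\tau\}$, the function $J_\tau v$ is locally constant and $E$-valued. By Lemma 1(a), every $x\in X$ is a uniform limit of linear combinations of such functions. Consequently,
$$\text{each }x\in X\text{ is continuous and }E\text{-valued off a countable subset of }\Delta.\tag{1}$$

Let $(\Omega,\nu)$ be a probability space, and let $\pi:\Omega\to\Delta$ be a measurable map with null fibres, defined almost everywhere. For $f\in L_1(\nu,X)$ consider the function $t\mapsto f(t)(\pi(t))$. By (1), it is strongly measurable and almost everywhere $E$-valued when $f$ is simple. Taking almost everywhere limits gives the same for every $f$. Its norm at $t$ is at most $2\|f(t)\|_X$. Hence
$$\Pi f=\int_\Omega f(t)(\pi(t))\,d\nu(t)$$
defines a bounded operator $\Pi:L_1(\nu,X)\to E$.

For $e\in E$, define $Je:\Delta\to X$ by $(Je)(\tau)=J_\tau e$. The vector $J_\tau P_ne$ depends only on the first $n$ coordinates of $\tau$, and
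$$\|J_\tau e-J_\tau P_ne\|_X\le M\|e-P_ne\|\to0.$$
Thus $J$ is a bounded operator from $E$ to $C(\Delta,X)$. Since $(J_\tau e)(\tau)=e$, we get
$$\Pi\big((Je)\circ\pi\big)=e\qquad(e\in E).\tag{2}$$

Every atomless probability space admits such a map $\pi$. So (2) factors the identity of $E$ through $L_p(\nu,X)$.

Now suppose $K$ is not scattered. There is a continuous surjection $\pi:K\to[0,1]$ [14]. Identify $\Delta$ with the middle-thirds Cantor set, and extend each $Je$ affinely across the complementary intervals. Then $e\mapsto(Je)\circ\pi$ is a bounded operator from $E$ to $C(K,X)$. By the Hahn–Banach theorem there is a Radon probability $\nu$ on $K$ whose image under $\pi$ is the Cantor measure. With this $\nu$, equation (2) factors the identity of $E$ through $C(K,X)$.

**Proof of (iii).** Fix $x^*\in X^*$ and put $\phi(\tau)=J_\tau^*x^*\in V^*$. The Claim implies that
$$\|\phi(\xi)-Q_{\ell(\xi,\tau)}^*\phi(\tau)\|\to0\qquad\text{as }\xi\to\tau,\ \xi\ne\tau.$$
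For $v^*\in V^*$ we have $\langle Q_n^*v^*,v\rangle=\langle uv,P_n^*(v^*|_E)\rangle$. Since the basis is shrinking, $(Q_n^*v^*)_n$ converges in norm. Therefore
$$\tilde\phi(\tau)=\lim_{\xi\to\tau,\ \xi\ne\tau}\phi(\xi)$$
exists in norm for every $\tau$.

Given $\delta>0$, each $\tau$ has an open neighbourhood $U$ with $\|\phi(\xi)-\tilde\phi(\tau)\|\le\delta$ for $\xi\in U\setminus\{\tau\}$. It follows that $\|\tilde\phi(\xi)-\tilde\phi(\tau)\|\le\delta$ on $U$, and that $\|\phi-\tilde\phi\|\le2\delta$ on $U\setminus\{\tau\}$. Hence $\tilde\phi$ is continuous. By compactness, the set $\{\|\phi-\tilde\phi\|>2\delta\}$ is finite.

A countable $G'\subset G$ lies in $\bigcup_{\tau\in\Gamma}J_\tau(B_V)$ for some countable $\Gamma$. For every $x^*$ we have shown that
$$\phi|_\Gamma\in C(\Delta,V^*)|_\Gamma+c_0(\Gamma,V^*),$$
which is a separable subspace of $\ell_\infty(\Gamma,V^*)$. The map $x^*\mapsto\phi$ is linear, and $\sup_{G'}|x^*|\le\sup_\Gamma\|\phi\|$. So Lemma 1(d) applies.

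**Proof of (iv).** Since $|G|\le\mathfrak c$, the density is at most $\mathfrak c$. For $v\in V\setminus E$ and $\xi\ne\tau$, evaluation at $\tau$ gives $2\|J_\tau v-J_\xi v\|_X\ge\operatorname{dist}(v,E)>0$. ∎

*Remark.* Suppose $E\ne V$, and put $\varphi(\sigma,x)=\operatorname{dist}(x(\sigma),E)$. Then $\sup_{x\in B_X}\varphi(\sigma,x)\ge1/M$ at every $\sigma$. By (1), the supremum over the ball of any separable subspace vanishes off a countable set. So Ruf's essential supremum is zero. This is why $\Pi$ takes its values in $E$, although every evaluation $x\mapsto x(\sigma)$ maps $X$ onto $V$.

## 4. Proof of Theorem A

We use the following published facts.

- There is an infinite-dimensional separable $\mathcal L_\infty$-space $E_1$ with the Schur property. There is also an $\mathcal L_\infty$-space $E_2$ that does not contain $c_0$ and whose dual is isomorphic to $\ell_1$ (Bourgain and Delbaen [2]).
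- The bidual of an $\mathcal L_\infty$-space is injective [11].
- A separable $\mathcal L_\infty$-space has a basis, and a space whose dual has a basis has a shrinking basis [9].
- Every non-weakly compact operator on $\ell_\infty$ fixes a copy of $\ell_\infty$ [16].

By the second and third facts, Theorem 2 applies to $E_1$ and to $E_2$ inside any superspace $V$.

### The first example

Embed $E_1$ in $V=\ell_\infty$, and let $X_1$ be given by Theorem 2. If an operator $S$ on $X_1$ is not weakly compact, then some $SJ_\tau$ is not weakly compact. That operator fixes a copy of $\ell_\infty$, and hence so does $S$. In particular, $X_1$ has (V).

The space $\mathcal F(X_1)$ contains a complemented copy of $E_1$. A projection onto it is completely continuous by the Schur property. It is not weakly compact, because an infinite-dimensional Schur space is not reflexive. This proves part 1.

### The second example

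We need a smaller superspace. The next lemma is a version of a lemma of Zippin [20].

**Lemma 3.** *Let $E^*$ be separable. Embed $E$ isometrically in $C(\Delta)$ by means of a continuous surjection $p:\Delta\to(B_{E^*},w^*)$. For every $\varepsilon>0$ there is a subspace $A\subset C(\Delta)$, isometric to $C(L)$ for a countable compact $L$, such that $B_E\subset B_A+\varepsilon B_{C(\Delta)}$.*

*Proof.* A *cylinder* is the set of points of $\Delta$ extending a given finite sequence. Cover $E^*$ by countably many closed balls of radius $\varepsilon/4$. These are weak\* closed. By Baire's theorem, every nonempty closed $F\subset\Delta$ meets a cylinder $U$ such that $p(U\cap F)$ has norm diameter at most $\varepsilon/2$.

Recursively choose cylinders $U_\alpha$, $\alpha<\gamma$, until they cover $\Delta$, so that
$$H_\alpha=U_\alpha\setminus\bigcup_{\beta<\alpha}U_\beta$$
is nonempty and $\operatorname{diam}p(H_\alpha)\le\varepsilon/2$. The cylinders are distinct, so $\gamma$ is countable.

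For $\beta<\alpha$, either $U_\beta\subset U_\alpha$ or the two are disjoint. Hence each $1_{U_\alpha}$ is constant on each $H_\beta$. It equals 1 on $H_\alpha$, and 0 on $H_\beta$ for $\beta>\alpha$. So the continuous map $\rho=(1_{U_\alpha})_\alpha:\Delta\to\{0,1\}^\gamma$ has exactly the sets $H_\alpha$ as its nonempty fibres. Put $L=\rho(\Delta)$ and $A=\{f\circ\rho:f\in C(L)\}$.

Fix $e\in B_E$ and points $t_\alpha\in H_\alpha$. The set
$$O_\alpha=L\setminus\rho\big(\{t:|e(t)-e(t_\alpha)|\ge\varepsilon\}\big)$$
is an open neighbourhood of $\rho(t_\alpha)$. Take a finite partition of unity $(\chi_\alpha)$ on $L$ subordinate to these sets. Then $a=\sum_\alpha e(t_\alpha)\,\chi_\alpha\circ\rho$ belongs to $B_A$, and $\|e-a\|_\infty\le\varepsilon$. ∎

**Lemma 4.** *Every space $E$ with separable dual embeds isomorphically in a space $V$ with separable dual and property (V).*

*Proof.* Let $A_m$ be given by Lemma 3 for $\varepsilon=8^{-m}$. In $Y=C(\Delta)$ put
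$$G=B_E\cup\bigcup_{m\ge1}2^{-m}B_{A_m},\qquad V=[G].$$
By Lemma 1(a,b), the inclusion $E\to V$ is an isomorphic embedding, the inclusions $A_m\to V$ are bounded, and $V$ is separable.

If $e\in B_E$ and $a\in B_{A_m}$ satisfy $\|e-a\|_\infty\le8^{-m}$, then Lemma 1(b) with $r=1+2^m$ and $n=2m$ gives $\|e-a\|_V\le2^{1-m}$. For $i>2m$, the same estimate with $r=1$ and $n=m$ gives $2^{-i}B_{A_i}\subset2^{-m}B_V$. Thus, for every $m$,
$$G\subset\Big(\bigcup_{i\le2m}B_{A_i}\Big)+2^{1-m}B_V.\tag{3}$$

Let $S$ be an unconditionally converging operator on $V$. Each $S(B_{A_i})$ is relatively weakly compact, since $C(L)$ has (V). By (3), $S(G)$ lies within arbitrarily small distance of weakly compact sets. By Grothendieck's criterion it is relatively weakly compact. Lemma 1(c) shows that $V$ has (V).

For $v^*,w^*\in B_{V^*}$, (3) also gives
$$\sup_G|v^*-w^*|\le\max_{i\le2m}\|(v^*-w^*)|_{A_i}\|_{A_i^*}+2^{2-m}.$$
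Each $A_i^*$ is separable, so $\{v^*|_G:v^*\in V^*\}$ is separable in $\ell_\infty(G)$. By Lemma 1(d), $V^*$ is separable. ∎

Apply Lemma 4 to $E_2$, and then apply Theorem 2 with a shrinking basis of $E_2$. The resulting space $X_2$ is Asplund and has (V), and $\mathcal F(X_2)$ contains a complemented copy of $E_2$.

A projection onto this copy is unconditionally converging, because $E_2$ does not contain $c_0$. It is not weakly compact, because $E_2$ is not reflexive. For the same reasons $E_2$ fails (V), so $E_2\ne V$ and $X_2$ has density $\mathfrak c$. This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

### Two measure-theoretic lemmas

Let $(\Omega,\lambda)$ be a probability space and $\kappa$ an infinite cardinal. Every uniformly bounded family of measurable functions has an *essential supremum*, that is, a least almost everywhere upper bound. It equals the supremum of a countable subfamily. Essential unions and intersections are defined in the same way.

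Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. For a uniformly bounded sequence $\psi=(\psi_n)$ of measurable functions, let $\psi_{\mathcal U}$ be its weak limit in $L_2(\lambda)$ along $\mathcal U$. A *block system* is a sequence $(a^j)$ of finitely supported probability vectors on $\mathbb N$ with $\max\operatorname{supp}a^j<\min\operatorname{supp}a^{j+1}$.

We use three standard consequences of $\kappa<\mathfrak p$ (see [1]).

- If $\kappa$ subsets of a countable set have all finite intersections infinite, then some infinite set is contained in each of them up to a finite set.
- Any $\kappa$ functions $\mathbb N\to\mathbb N$ are eventually dominated by a single function.
- The cube $[-1,1]^\kappa$ is sequentially compact.

**Lemma 5.** *Let $\Psi$ be a nonempty family of at most $\kappa<\mathfrak p$ uniformly bounded sequences of measurable functions. There is a block system $(a^j)$ such that $\sum_na_n^j\psi_n\to\psi_{\mathcal U}$ almost everywhere for each $\psi\in\Psi$.*

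*Proof.* Let $P(\psi,i)$ be the set of finitely supported rational probability vectors $a$ with
$$\min\operatorname{supp}a>i,\qquad\Big\|\sum_na_n\psi_n-\psi_{\mathcal U}\Big\|_2<2^{-i}.$$
By Mazur's theorem in finite powers of $L_2$, all finite intersections of these sets are infinite. So there are a sequence $(c^j)$ and functions $\beta_\psi$ such that $c^j\in P(\psi,i)$ whenever $j\ge\beta_\psi(i)$.

Let $\beta$ eventually dominate every $\beta_\psi$. Choose $j_i\ge\beta(i)$ so that $a^i=c^{j_i}$ is a block system. For each $\psi$ the $L_2$-errors are then summable, which gives almost everywhere convergence. ∎

Let $\Lambda$ be a nonempty set of cardinality at most $\kappa$, and let $q:\Lambda\to[-2,1]$. For finite sequences $s,t$ in $\Lambda$, write $s\prec t$ if $t$ properly extends $s$. Suppose we are given measurable sets $A_s\subset\Omega$ with $A_t\subset A_s$ whenever $s\prec t$. Call $b\in\Lambda^{\mathbb N}$ *admissible at $\omega$* if $\omega\in A_{b|n}$ for all $n$.

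**Lemma 6.** *Assume the following.*

(H) *If $A\subset\Omega$ is measurable, the maps $b_n:A\to\Lambda$ are countably valued and measurable, and $(b_n(\omega))_n$ is admissible at $\omega$ for almost every $\omega\in A$, then $\limsup_n\int_Aq(b_n)\,d\lambda\le0$.*

*Let $\varepsilon>0$. Then there are sequences $\psi^s=(\psi^s_n)_n$ of measurable functions into $[-2,1]$, indexed by the finite sequences $s$ and satisfying $\psi^s_{\mathcal U}\le\varepsilon$, with the following property. For every $\omega$ outside a union of $\kappa$ null sets, and every $b$ admissible at $\omega$, there is $s$ such that*
$$q(b_n)\le\psi^s_n(\omega)\qquad\text{for all }n>|s|.$$

*Proof.* We define sets $A_s^\alpha$, modulo null sets, by recursion on the ordinal $\alpha$. Put $A_s^0=A_s$, and take essential intersections at limit ordinals. For $n>|s|$ put
$$\phi^{s,\alpha}_n=\operatorname*{ess\,sup}_{t\succ s,\ |t|=n}\big(q(t_n)1_{A_t^\alpha}-2\cdot1_{\Omega\setminus A_t^\alpha}\big),$$
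and put $\phi_n^{s,\alpha}=-2$ for $n\le|s|$. Then set
$$A_s^{\alpha+1}=A_s^\alpha\cap\{\phi^{s,\alpha}_{\mathcal U}>\varepsilon\}.$$

If $s\prec t$, then $\phi^{t,\alpha}_n\le\phi^{s,\alpha}_n$. By induction, $A_t^\alpha\subset A_s^\alpha$ for all $\alpha$. Each $\lambda(A_s^\alpha)$ is non-increasing in $\alpha$, so there is $\gamma$ with $A_s^{\gamma+1}=A_s^\gamma$ for every $s$. Thus
$$\phi^{s,\gamma}_{\mathcal U}>\varepsilon\quad\text{almost everywhere on }A_s^\gamma.\tag{4}$$

For $n>|s|$, let $C_{s,n}$ be the essential union of the sets $A_t^\gamma$ with $t\succ s$ and $|t|=n$. Outside $C_{s,n}$ we have $\phi_m^{s,\gamma}=-2$ for all $m\ge n$. So (4) implies $A_s^\gamma\subset C_{s,n}$.

*We claim that $A=A_\emptyset^\gamma$ is null.* Suppose not. We construct integers $0=n_0<n_1<\cdots$ and countably valued measurable maps $t^k:A\to\Lambda^{n_k}$ such that, almost everywhere, $t^k\prec t^{k+1}$ and $\omega\in A^\gamma_{t^k(\omega)}$.

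Given $t^k$, consider its countably many level sets $D_s=\{t^k=s\}$. By (4) and uniform boundedness, there is $n=n_{k+1}>n_k$ with
$$\sum_s\int_{D_s}\phi_n^{s,\gamma}\,d\lambda>\varepsilon\lambda(A).$$
For each such $s$, enumerate a countable family of extensions $t$ of length $n$ that realizes both $\phi_n^{s,\gamma}$ and $C_{s,n}$. For almost every $\omega\in D_s$, some member of this family satisfies
$$\omega\in A_t^\gamma,\qquad q(t_n)>\phi_n^{s,\gamma}(\omega)-\varepsilon/2.$$
Let $t^{k+1}(\omega)$ be the first such member.

The union $b(\omega)$ of the $t^k(\omega)$ is admissible at almost every $\omega\in A$. Moreover, $\int_Aq(b_{n_k})\,d\lambda\ge\varepsilon\lambda(A)/2$ for all $k\ge1$. This contradicts (H) and proves the claim.

Hence every $A_s^\gamma$ is null. For each $s$, only countably many of the sets $A_s^\alpha\setminus A_s^{\alpha+1}$ have positive measure, and these partition $A_s$ modulo a null set. On such a piece define $r_s=\alpha$ and $\psi^s_n=\phi_n^{s,\alpha}$. Elsewhere put $\psi^s_n=-2$. Then $\psi^s_{\mathcal U}\le\varepsilon$.

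For each pair $s\prec t$, with $n=|t|$, the following holds almost everywhere on $A_t$:
$$r_t\le r_s,\qquad\text{and}\qquad r_t=r_s\ \Longrightarrow\ q(t_n)\le\psi^s_n.$$
Discard these at most $\kappa$ exceptional null sets. If $b$ is admissible at a remaining point $\omega$, the ordinals $r_{b|n}(\omega)$ are non-increasing. They are therefore constant from some $n=m$ on, and $s=b|m$ has the required property. ∎

### Test sequences

Fix one of the three properties, and let $\mathcal I$ be the corresponding class of operators. A sequence $\mathbf z=(z_k)$ in the unit ball of a Banach space $Z$ is a *test sequence* if:

- for (RDP), it is weakly null;
- for (D), it is weakly Cauchy;
- for (V), $\|\sum_{k\le m}\pm(z_k-z_{k-1})\|\le1$ for all $m$ and all signs, where $z_0=0$.

For $z^*\in Z^*$ put
$$\langle z^*,\mathbf z\rangle_n=\begin{cases}z^*(z_n)&\text{for (RDP)},\\ \lim_kz^*(z_k)&\text{for (D) and (V)}.\end{cases}$$
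We need three observations.

**(T1)** *An operator $S=(h_j):Z\to c_0$ belongs to $\mathcal I$ if and only if $\langle h_j,\mathbf z\rangle_j\to0$ for every test sequence. It suffices to check test sequences with terms in a fixed dense subset of $Z$.*

For (RDP), necessity is clear. Conversely, suppose $(z_k)$ is weakly null and $|h_{j_k}(z_k)|\ge\delta>0$. Then $j_k\to\infty$. Passing to a subsequence and inserting zeros gives a sequence violating the condition.

For (D) and (V), the condition says exactly that $(Sz_k)$ converges weakly in $c_0$. For (V), apply this to subseries and use the Orlicz–Pettis theorem. For the last assertion, perturb $\mathbf z/2$ by vectors whose norms have sum at most $1/4$.

**(T2)** *Finite convex combinations of test sequences are test sequences. A sequence in $C(K,X)$ is a test sequence if its values at each point form one.*

The first assertion and the case (V) are immediate. In the other cases, embed $C(K,X)$ in $C(K\times B_{X^*})$ and use dominated convergence.

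**(T3)** *Let $D_1\subset B_X$. Let $\Theta$ be a singleton for (V), and $\Theta=\omega_1$ otherwise. The test sequences in $D_1$ are the first coordinates of the elements of a closed set $F\subset(D_1\times\Theta)^{\mathbb N}$, where each factor is discrete.*

For (V), the defining conditions are already closed. In the other cases, call a tuple of positive integers $(i;k_1<\dots<k_r)$ *bad* for $\mathbf x$ if some $x^*\in B_{X^*}$ satisfies

- $|x^*(x_{k_l})|\ge1/i$ for all $l\le r$, in the case (RDP);
- $|x^*(x_{k_{l+1}}-x_{k_l})|\ge1/i$ for all $l<r$, in the case (D).

By weak\* compactness, $\mathbf x$ is a test sequence exactly when there is no infinite chain of bad tuples under extension. Equivalently, there is a map $\rho$ from the countable set of all tuples to $\omega_1$ that strictly decreases whenever a tuple is extended to a bad one. Enumerate the tuples, so that $\rho\in\omega_1^{\mathbb N}$. Each requirement on $(\mathbf x,\rho)$ involves only finitely many coordinates, so these pairs form a closed set.

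### The proof

Let $X$ and $\kappa$ be as in Theorem B, where $X$ has the chosen property. Suppose that $T:C(K,X)\to Y$ belongs to $\mathcal I$ but is not weakly compact. We will produce such an operator on $X$.

**Step 1: a dominated weak\* null sequence.** Choose a bounded sequence in $C(K,X)$ whose image has no weakly convergent subsequence. It defines a continuous map $K\to X^{\mathbb N}$, with metrizable image $K'$. Restricting $T$ to the canonical copy of $C(K',X)$, we may assume that $K$ is metrizable. Then $C(K,X)$ has density at most $\kappa$, so its dual ball is weak\* sequentially compact.

By Gantmacher's theorem, $T^*(B_{Y^*})$ contains a sequence with no weakly convergent subsequence. Pass to a weak\* convergent subsequence, subtract its limit, and pass to a further subsequence. We obtain a weak\* null sequence $(m_n)$ in $T^*(2B_{Y^*})$, an element $\Phi\in B_{C(K,X)^{**}}$, and $\delta>0$, with $\Phi(m_n)>\delta$ for all $n$.

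Regard the $m_n$ as $X^*$-valued measures. Their variations $|m_n|$ form a relatively weakly compact set. Otherwise the Dieudonné–Grothendieck criterion would give disjoint open sets $O_j$ and indices $n_j$ with $\inf_j|m_{n_j}|(O_j)>0$. There would then be disjointly supported norm-one functions whose images under $T$ are bounded away from zero. This is impossible, since $T$ is unconditionally converging in all three cases.

By Mazur's theorem, some successive convex blocks $\nu_j$ of $(|m_n|)$ satisfy $\sum_j\|\nu_{j+1}-\nu_j\|<\infty$. They are dominated by the finite measure $\lambda=\nu_1+\sum_j|\nu_{j+1}-\nu_j|$. Replace $(m_n)$ by the corresponding convex blocks, and rescale $m_n$, $\lambda$ and $\delta$. We may then assume that $\lambda$ is a probability, that $(m_n)$ is weak\* null, and that
$$\Phi(m_n)>\delta,\qquad|m_n(f)|\le\int\|f\|\,d\lambda,\qquad\sup_n|m_n(f)|\le C\|Tf\|$$
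for a constant $C$. Each $m_n$ extends to a functional of norm at most 1 on $L_1(\lambda,X)$. By the last inequality, $R=(m_n):C(K,X)\to c_0$ factors through $T$, viewed as a map into its closed range. Hence $R\in\mathcal I$.

**Step 2: densities.** Fix a dense $\mathbb Q$-linear subspace $D\subset X$ with $|D|\le\kappa$, and put $D_1=D\cap B_X$. For $x\in D$ choose Borel functions $g_n^x$ with $|g_n^x|\le\|x\|$ and
$$m_n(1_Ax)=\int_Ag_n^x\,d\lambda\qquad\text{for all Borel }A.$$
Then $g_n^x\to0$ weakly in $L_2(\lambda)$. For every countably valued measurable $f:K\to D_1$ we have
$$m_n(f)=\int g_n^{f(\omega)}(\omega)\,d\lambda(\omega).\tag{5}$$

By Goldstine's theorem and approximation, there are simple functions $f_k:K\to D_1$ with $m_n(f_k)>\delta$ for $n\le k$. Lemma 5 gives a block system $(c^i)$ such that, for every $n$, the limit
$$\theta_n(\omega)=\lim_i\sum_kc_k^i\,g_n^{f_k(\omega)}(\omega)\tag{6}$$
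exists almost everywhere. We have $|\theta_n|\le1$ and $\int\theta_n\,d\lambda\ge\delta$. Hence $\{\theta_{\mathcal U}>0\}$ has positive measure.

**Step 3: verification of (H).** Put
$$\Lambda=D_1\times\Theta\times(\mathbb Q\cap[-2,1])\times\mathbb N,$$
and let $q$ be the third coordinate. Then $|\Lambda|\le\kappa$. This is the only place where $\kappa\ge\aleph_1$ is needed for (D) and (RDP).

Write $b_n=(x_n,\rho_n,q_n,k_n)$. Declare $b$ admissible at $\omega$ if $(x_n,\rho_n)_n\in F$ and, for every $n$,
$$\begin{cases}g_n^{x_n}(\omega)\ge q_n&\text{for (RDP)},\\ g_n^{x_k}(\omega)\ge q_n\text{ for all }k\ge k_n&\text{for (D) and (V)}.\end{cases}\tag{7}$$
Since $F$ is closed, this is admissibility in the sense of Lemma 6. Indeed, take $A_s=\emptyset$ unless the first two coordinates of $s$ form an initial segment of an element of $F$. If they do, let $A_s$ be the set where the inequalities (7) with $n,k\le|s|$ hold.

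Let $A$ and $b_n(\cdot)$ be as in (H), and extend the functions $x_k(\cdot)$ by zero outside $A$. Given $\eta\in(0,1)$, Lusin's theorem gives a compact $K_0$ with $\lambda(K\setminus K_0)<\eta$, on which all $x_k$ are continuous and $(x_k(\omega))_k$ is always a test sequence.

Apply Dugundji's extension operator [7] to obtain $\tilde x_k\in C(K,X)$ extending $x_k|_{K_0}$. At each point, this operator forms a finite convex combination of values on $K_0$, with points and weights independent of the function. By (T2), $\tilde{\mathbf x}=(\tilde x_k)$ is a test sequence. Also $\|\tilde x_k-x_k\|_{L_1(\lambda,X)}\le2\eta$.

By (5) and (7), together with Fatou's lemma in the cases (D) and (V),
$$\int_Aq_n\,d\lambda\le\langle m_n,\tilde{\mathbf x}\rangle_n+2\eta.$$
The first term on the right tends to zero by (T1), since $R\in\mathcal I$. As $\eta$ is arbitrary, (H) holds.

**Step 4: choice of a point.** Apply Lemma 6 for each $\varepsilon=1/i$. Then apply Lemma 5 to the family consisting of all the resulting sequences $\psi^s$, the sequences $(g_n^x)_n$ for $x\in D$, and the sequence $(\theta_n)$. Let $(a^j)$ be the block system obtained.

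Outside a union of $\kappa$ null sets, all of the following hold at $\omega$:

- the conclusions of Lemma 6, including the bounds $\psi^s_{\mathcal U}\le\varepsilon$;
- the convergences given by Lemma 5, and (6);
- each map $x\mapsto g_n^x(\omega)$ is $\mathbb Q$-linear, and hence extends to some $g_n\in B_{X^*}$.

A Borel subset of $K$ of positive measure cannot be covered by $\kappa<\operatorname{cov}(\mathcal N)$ null sets. This is clear if it contains an atom, and otherwise it follows from the measure isomorphism theorem. So we can fix such a point $\omega$ with $\theta_{\mathcal U}(\omega)>0$.

Put $h_j=\sum_na_n^jg_n\in B_{X^*}$. Then $h_j(x)\to0$ for $x\in D$, so $S=(h_j)$ maps $X$ into $c_0$.

Let $x^{**}$ be a weak\* cluster point of $(\sum_kc_k^if_k(\omega))_i$. By (6), $x^{**}(g_n)=\theta_n(\omega)$, and therefore $x^{**}(h_j)\to\theta_{\mathcal U}(\omega)>0$. Thus $(h_j)$ is weak\* null but not weakly null. Consequently **$S$ is not weakly compact**.

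**Step 5: $S\in\mathcal I$.** Let $\mathbf x$ be a test sequence in $D_1$. Choose rationals $q_n$ with
$$\langle g_n,\mathbf x\rangle_n-1/n<q_n<\langle g_n,\mathbf x\rangle_n.$$
By (T3), we can choose $\rho_n$ and $k_n$ so that $(x_n,\rho_n,q_n,k_n)_n$ is admissible at $\omega$. For each $\varepsilon=1/i$, Lemma 6 gives $s$ with $q_n\le\psi_n^s(\omega)$ for all large $n$. Hence $\limsup_j\sum_na_n^jq_n\le\psi_{\mathcal U}^s(\omega)\le\varepsilon$. Applying the same argument to $-\mathbf x$, we obtain
$$\sum_na_n^j\langle g_n,\mathbf x\rangle_n\to0.\tag{8}$$

For (D) and (V), this says that $\langle h_j,\mathbf x\rangle_j\to0$. For (RDP), apply (8) to the weakly null sequence that equals $x_j$ on $\operatorname{supp}a^j$ and zero elsewhere. This gives $h_j(x_j)\to0$.

By (T1), $S\in\mathcal I$ in every case. Since $S$ is not weakly compact, this contradicts the assumption on $X$. Theorem B is proved. ∎
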